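\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\j{{\boldsymbol j}}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\GF{{\rm GF}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{On the strength of regular systems of finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be a finite classical polar space of rank $d$ over $\GF(q)$, with $q^e+1$ generators on each $(d-2)$--space. A set of generators is an $m$--regular system of strength $k$ if it covers each $(k-1)$--space of $\cP$ exactly $m$ times. It is proved that every non--trivial regular system of strength $k>\frac23(d+e)-1$ is a hemisystem; in particular there is none if $q$ is even and $\cP$ is not a hyperbolic quadric. Hemisystems are excluded too, outside hyperbolic quadrics, when $d$ is large in terms of $q$ and $d-k$. Finally, if $d$ is large and $k\le d/30$, then $m$--regular systems of strength $k$ are shown to exist for almost all $m$.
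\end{abstract}

\section{Introduction}

Let $\cP_{d,e}$ be a finite classical polar space of rank $d$ over $\GF(q)$, where the parameter $e$ records the type and $q$ is a square in the Hermitian cases:
\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
$\cP_{d,e}$ & $\cQ^+(2d-1,q)$ & $\cH(2d-1,q)$ & $\cW(2d-1,q)$, $\cQ(2d,q)$ & $\cH(2d,q)$ & $\cQ^-(2d+1,q)$\\ \hline
$e$ & $0$ & $1/2$ & $1$ & $3/2$ & $2$
\end{tabular}
\end{center}
Subspaces of $\cP_{d,e}$ are always totally isotropic or totally singular. A \emph{$(k-1)$--space} has projective dimension $k-1$, while $\dim$ stands for vector dimension. The $(d-1)$--spaces are the \emph{generators}, and they form a set $\cM$. Put
$$
N_r=\prod_{l=0}^{r-1}\left(q^{e+l}+1\right).
$$
Then $|\cM|=N_d$, and each $(k-1)$--space lies on $N_{d-k}$ generators. See \cite[Section 9.4]{BCN} for background. The following notion is due to Segre \cite{Segre}.

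\begin{defin}
Let $1\le k\le d-1$. A set $\cR\subseteq\cM$ is an {\bf $m$--regular system} w.r.t.\ $(k-1)$--spaces, or of {\bf strength} $k$, if each $(k-1)$--space is contained in exactly $m$ members of $\cR$. It is {\bf non--trivial} if $0<m<N_{d-k}$, and a {\bf hemisystem} if $m=N_{d-k}/2$.
\end{defin}

The known non--existence theorems mostly concern one of the two extreme cases $m=1$ and $k=d-1$. Cossidente, Marino, Pavese and Smaldore \cite[Section 2]{CMPS} ruled out $1$--regular systems for $(d,k)=(4,2)$ and $(5,3)$. Schmidt and Wei\ss\ \cite{SW} ruled out most $1$--regular systems with $k\ge2$, and conjectured that the two families of generators of a hyperbolic quadric are the only ones. After the recent work of Xu, Feng and Yu \cite{XFY}, this conjecture is open only for $(d,k,e)=(3,2,3/2)$, $(4,3,2)$ and $(d,2,2)$ with $d$ odd.

For $k=d-1$, a non--trivial regular system is a hemisystem provided that $d>2e$. For $0<e\le1$ this is due to Segre \cite{Segre}, Vanhove \cite{Van} and Bamberg, Lansdown and Lee \cite{BLL}. For $e>1$ it follows from \cite[Section 2]{XFY}, although it is stated there only for $m=1$. Whether these hemisystems exist for $d\ge3$ is a long--standing problem \cite{BL}.

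In the opposite direction, when $e>0$ and $k\ge2$ the examples we know of are finitely many and have strength two \cite{BLL,KSW}. Wei\ss\ \cite{Weiss} obtained designs of every strength in polar spaces, but their blocks have small dimension compared with the rank.

In this paper neither $m$ nor $d-k$ is required to be $1$. Section~\ref{sec_prel} contains the counting lemma on which all the proofs rest. The main result is in Section~\ref{sec_main}: \emph{if $3(k+1)>2(d+e)$, then every non--trivial regular system of strength $k$ is a hemisystem} (Theorem~\ref{main}). For $q$ even and $e>0$ this excludes all non--trivial values of $m$ at once. In Section~\ref{sec_hemi} we show that \emph{if $e>0$ and $d$ is large in terms of $q$ and $d-k$, then there is no non--trivial regular system at all} (Theorem~\ref{none}). For each $q$, this settles in large rank the problem of \cite{BL} just mentioned, as well as a partition problem of \cite{CMPS}. In Section~\ref{sec_exist} we prove that \emph{regular systems exist for almost all $m$ if $k\le d/30$ and $q^d$ is large} (Theorem~\ref{exist}), so the bound of Theorem~\ref{main} has the right order of magnitude. The three open cases of the conjecture of Schmidt and Wei\ss\ are not decided here.

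\section{Preliminaries and first results}\label{sec_prel}

For $x,y\in\cM$ let $\partial(x,y)=d-\dim(x\cap y)$. The collineation group $G$ of $\cP_{d,e}$ is transitive on the ordered pairs of generators at any given distance. In a polar space of rank $r$, the number of generators at distance $j$ from a fixed one is the coefficient of $z^j$ in
\begin{equation}\label{poly}
p_r(z)=\sum_{j=0}^{r}\genfrac{[}{]}{0pt}{}{r}{j}_q q^{\binom j2+ej}z^j=\prod_{l=0}^{r-1}\left(1+q^{e+l}z\right).
\end{equation}
See \cite[Section 9.4]{BCN}; the second equality is the $q$--binomial theorem. Note that $q^e$ is an integer. The next lemma is the standard projection property of dual polar spaces.

\begin{lemma}\label{gate}
Let $x\in\cM$, let $\tau$ be a subspace of $\cP_{d,e}$ with $\dim\tau=d-r$, and let $i=\dim\tau-\dim(\tau\cap x)$. Then $x_\tau=\tau+(\tau^\perp\cap x)$ is a generator, and $\partial(x,y)=i+\partial(x_\tau,y)$ for every generator $y\supseteq\tau$. Consequently
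\begin{equation}\label{gatesum}
\sum_{y\supseteq\tau}z^{\partial(x,y)}=z^i\,p_r(z).
\end{equation}
For given $x$ and $r$, the integer $i$ takes all the values $0,\dots,d-r$.
\end{lemma}
\begin{proof}
By the maximality of $x$ we have $\tau\cap x^\perp=\tau\cap x$. Hence the pairing between $\tau$ and $x$ has rank $i$, and $\dim(\tau^\perp\cap x)=d-i$. It follows that $\dim x_\tau=(d-r)+(d-i)-(d-r-i)=d$, so $x_\tau$ is a generator. If $y\supseteq\tau$, then $y\subseteq\tau^\perp$ and $x_\tau\cap y=\tau+(x\cap y)$, which has dimension $i+\dim(x\cap y)$. This is the distance formula. The generators through $\tau$ correspond to those of the polar space $\tau^\perp/\tau$ of rank $r$, whence \eqref{gatesum}.

Finally, take hyperbolic pairs $(u_1,v_1),\dots,(u_d,v_d)$, mutually orthogonal, with $x=\langle u_1,\dots,u_d\rangle$. The value $i$ is attained by $\tau=\langle v_1,\dots,v_i,u_{i+1},\dots,u_{d-r}\rangle$.
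\end{proof}

Give $\R^{\cM}$ the standard inner product. Write $\j$ for an all--one vector and $\chi_\cR$ for the characteristic vector of $\cR$. For $0\le k\le d-1$, let $C_k$ be the incidence matrix of $(k-1)$--spaces (rows) against generators (columns), and let
$$
W_k=\ker C_k .
$$
The column sums of $C_k$ are constant, so $\j$ is in its row space and is orthogonal to $W_k$. Also,
\begin{equation}\label{char}
\cR \text{ is $m$--regular of strength } k\iff \chi_\cR-\frac{m}{N_{d-k}}\,\j\in W_k .
\end{equation}
By double counting, a regular system of strength $k$ is also a regular system of every smaller strength.

Let $F:\{0,\dots,d\}\to\R$. For $x\in\cM$ define $F_x\in\R^\cM$ by $F_x(y)=F(\partial(x,y))$. Let $L_F$ be the linear functional on real polynomials of degree at most $d$ with $L_F(z^i)=F(i)$. In the setting of Lemma~\ref{gate}, Equation~\eqref{gatesum} gives
\begin{equation}\label{functional}
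\sum_{y\supseteq\tau}F_x(y)=L_F\left(z^ip_r(z)\right).
\end{equation}

\begin{lemma}\label{radial}
Let $W$ be a $G$--invariant subspace of $W_k$. Then there is a function $F$ such that the orthogonal projector onto $W$ has columns $F_x$, $x\in\cM$. Moreover:
\begin{itemize}
\item[$i)$] $L_F(z^ip_{d-k}(z))=0$ for $0\le i\le k$;
\item[$ii)$] $F$ is a linear combination of the functions $i\mapsto(-q^{-e-l})^i$, $0\le l\le d-k-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The projector commutes with $G$, so its $(x,y)$ entry depends only on $\partial(x,y)$. Its columns lie in $W_k$, and $i)$ follows from \eqref{functional}. The $k+1$ linear conditions in $i)$ are independent, so their solutions form a space of dimension $d-k$. Evaluation at a root of $p_{d-k}$ is a solution. The $d-k$ roots $-q^{-e-l}$ are distinct and hence give independent solutions. This proves $ii)$.
\end{proof}

\section{Regular systems of large strength}\label{sec_main}

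Fon--Der--Flaass \cite{FDF} proved that a non--constant unbalanced Boolean function in $n$ variables has correlation immunity at most $2n/3-1$. Here we obtain an analogue for polar spaces. The link between vanishing Krein parameters and triple products is due to Cameron, Goethals and Seidel \cite{CGS}, and its use to force designs to be halvings was developed by Bamberg and Lansdown \cite{BL}. The next lemma supplies the vanishing that we need. Its special case $k_1=k_2=k_3=d-1$ is equivalent to a computation in \cite[Section 2]{XFY}.

\begin{lemma}\label{triple}
Let $0\le k_1,k_2,k_3\le d-1$ with $k_1+k_2+k_3+3>2(d+e)$. If $f_t\in W_{k_t}$ for $t=1,2,3$, then
$$
\sum_{x\in\cM}f_1(x)f_2(x)f_3(x)=0.
$$
\end{lemma}
\begin{proof}
Let $E_t$ be the orthogonal projector onto $W_{k_t}$. By Lemma~\ref{radial}, the product $E_1(x,y)E_2(x,y)E_3(x,y)$ is a linear combination, with constant coefficients, of the functions
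$$
\left(-q^{-3e-l}\right)^{\partial(x,y)},\qquad 0\le l\le 3d-3-k_1-k_2-k_3 .
$$
For such an $l$, the number $2e+l$ is an integer, and $0\le 2e+l<d$ by hypothesis. Hence, for every $x$, Equation~\eqref{poly} gives
$$
\sum_{y\in\cM}\left(-q^{-3e-l}\right)^{\partial(x,y)}=p_d\left(-q^{-3e-l}\right)=\prod_{j=0}^{d-1}\left(1-q^{j-2e-l}\right)=0 .
$$
Let $\mathcal B_t$ be an orthonormal basis of $W_{k_t}$, so that $E_t(x,y)=\sum_{b\in\mathcal B_t}b(x)b(y)$. Then
$$
0=\sum_{x,y\in\cM}E_1(x,y)E_2(x,y)E_3(x,y)=\sum_{b_1\in\mathcal B_1,\,b_2\in\mathcal B_2,\,b_3\in\mathcal B_3}\Big(\sum_{x\in\cM}b_1(x)b_2(x)b_3(x)\Big)^2 .
$$
Each square is therefore zero, and the claim follows by trilinearity.
\end{proof}

\begin{theorem}\label{main}
If $3(k+1)>2(d+e)$, then every non--trivial regular system of $\cP_{d,e}$ w.r.t.\ $(k-1)$--spaces is a hemisystem. If moreover $q$ is even and $e>0$, then $\cP_{d,e}$ has no non--trivial regular system w.r.t.\ $(k-1)$--spaces.
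\end{theorem}
\begin{proof}
Let $\cR$ be $m$--regular, let $\mu=m/N_{d-k}$ with $0<\mu<1$, and let $f=\chi_\cR-\mu\j$. By \eqref{char} we have $f\in W_k$. In particular $f$ is orthogonal to $\j$, so $|\cR|=\mu|\cM|$. By Lemma~\ref{triple},
$$
0=\sum_{x\in\cM}f(x)^3=|\cM|\left(\mu(1-\mu)^3-(1-\mu)\mu^3\right)=|\cM|\,\mu(1-\mu)(1-2\mu).
$$
Thus $\mu=1/2$. If $q$ is even and $e>0$, then $N_{d-k}$ is odd, so this cannot happen.
\end{proof}

Three of the cases treated in \cite{CMPS} for $m=1$ are thereby extended to all $m$.

\begin{cor}
The non--trivial regular systems of $\cQ^+(7,q)$ w.r.t.\ lines, and those of $\cQ^+(9,q)$ and $\cH(9,q)$ w.r.t.\ planes, are hemisystems. If $q$ is even, then $\cH(9,q)$ has none.
\end{cor}

\begin{remark}
The inequality in Theorem~\ref{main} has to be strict. Indeed, equality holds for the spreads of $\cW(3,q)$ and for the $2$--regular systems of $\cQ^+(5,q)$ w.r.t.\ points constructed in \cite{CMPS}, and these are not hemisystems. The open cases $(d,k,e)=(3,2,3/2)$ and $(4,3,2)$ for $m=1$ lie on the same boundary.
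\end{remark}

\section{Hemisystems of polar spaces of large rank}\label{sec_hemi}

Theorem~\ref{main} leaves the hemisystems. Every hyperbolic quadric has one of strength $d-1$, namely a family of generators. We show that the other polar spaces behave differently. The tool is Ramsey theory, which Ihringer \cite{Ihringer} applied in a related way to Cameron--Liebler classes in vector spaces.

Let $\cF$ be the set of non--empty finite sets of positive integers, and write $\alpha<\beta$ if $\max\alpha<\min\beta$. Let $U$ be a group. A map $\xi:\cF\to U$ is an \emph{IP map} if $\xi(\alpha\cup\beta)=\xi(\alpha)\xi(\beta)$ whenever $\alpha<\beta$. Call $P:\cF\to U$ \emph{quadratic} if for every $\beta\in\cF$ there is an IP map $\xi_\beta$ such that
$$
P(\alpha)^{-1}P(\alpha\cup\beta)P(\beta)^{-1}=\xi_\beta(\alpha)\qquad\text{for all }\alpha>\beta .
$$
Quadratic maps are polynomial mappings in the sense of \cite[Definition 1.4]{JR}. The following is a special case of a theorem of Bergelson and Leibman \cite[Theorem 4.4]{BerLei}. See \cite[Theorem 1.5]{JR}, and \cite[Remarks 2.2 and 2.4]{JR} for the passage from syndetic sets to colourings.

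\begin{result}\label{nil}
Let $U$ be a nilpotent group coloured with finitely many colours, and let $P_1,\dots,P_t:\cF\to U$ be quadratic. Then there are $a\in U$ and $\alpha\in\cF$ such that $P_1(\alpha)a,\dots,P_t(\alpha)a$ have the same colour.
\end{result}

Assume that $q$ is odd and $e>0$, and fix the type of the polar space. Then $\cP_{d,e}$ is defined on $\GF(q)^d\oplus\GF(q)^g\oplus\GF(q)^d$ by the form
$$
\big\langle(u,w,v),(u',w',v')\big\rangle=u^*v'+\varepsilon v^*u'+w^*Kw' .
$$
Here $*$ is the conjugate transpose in the Hermitian cases and the transpose otherwise. In the symplectic case $\varepsilon=-1$ and $g=0$. In the other cases $\varepsilon=1$, $g=\lfloor e\rfloor$, and $K=K^*$ is an anisotropic $g\times g$ matrix. Let
$$
U_d=\left\{(B,A)\in\GF(q)^{g\times d}\times\GF(q)^{d\times d}\;\;|\;\;A+\varepsilon A^*+B^*KB=0\right\}.
$$
The subspace $x(B,A)=\{(u,Bu,Au)\;|\;u\in\GF(q)^d\}$ is a generator precisely when $(B,A)\in U_d$. An isotropic vector with $u=0$ has $w=0$. Hence the generators $x(B,A)$ are exactly those disjoint from the generator $u=w=0$, and \eqref{poly} gives
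\begin{equation}\label{order}
|U_d|=q^{\binom d2+ed}.
\end{equation}
The set $U_d$ is a group under
$$
(B,A)(B',A')=(B+B',\,A+A'-B^*KB'),
$$
with identity $(0,0)$ and $(B,A)^{-1}=(-B,\varepsilon A^*)$. The elements $(0,A)$ form a central subgroup with abelian quotient. Padding matrices with zeros embeds $U_d$ in $U_{d+1}$, and $U=\bigcup_dU_d$ is nilpotent of class at most two.

Fix $s\ge1$. For $\alpha\in\cF$, let $T_\alpha$ be the matrix with $s$ rows whose $j$--th block of $s$ columns is the identity matrix if $j\in\alpha$, and is zero otherwise. For $h=(B,A)\in U_s$ put
$$
P_h(\alpha)=\left(BT_\alpha,\;T_\alpha^*AT_\alpha\right).
$$
We regard this as an element of $U_d$ for each $d\ge s\max\alpha$.

\begin{lemma}\label{quadratic}
For each $\alpha\in\cF$, the map $h\mapsto P_h(\alpha)$ is an injective homomorphism from $U_s$ to $U$. For each $h\in U_s$, the map $P_h$ is quadratic.
\end{lemma}
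\begin{proof}
The first claim follows from the multiplication rule, since $T_\alpha$ has rank $s$. If $\alpha$ and $\beta$ are disjoint, then $T_{\alpha\cup\beta}=T_\alpha+T_\beta$. Using $A+B^*KB=-\varepsilon A^*$, we find
$$
P_h(\alpha\cup\beta)=P_h(\alpha)P_h(\beta)\,\xi_\beta(\alpha),\qquad\text{where}\quad
\xi_\beta(\alpha)=\left(0,\;T_\beta^*AT_\alpha-\varepsilon T_\alpha^*A^*T_\beta\right).
$$
The last formula defines a central element of $U$ for every $\alpha\in\cF$. It is additive in $T_\alpha$, so $\xi_\beta$ is an IP map.
\end{proof}

\begin{prop}\label{ramsey}
Let $q$ be odd, $e>0$ and $s\ge1$. For all sufficiently large $d$, every colouring of the generators of $\cP_{d,e}$ with two colours admits a $(d-s-1)$--space lying on at least $q^{\binom s2+es}$ generators of the same colour.
\end{prop}
\begin{proof}
Call a $2$--colouring of $U_d$ \emph{bad} if no set
\begin{equation}\label{coset}
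\{aP_h(\alpha)\;|\;h\in U_s\},\qquad a\in U_d,\quad s\max\alpha\le d,
\end{equation}
is monochromatic. A bad colouring of $U_{d+1}$ restricts to a bad colouring of $U_d$. Suppose that bad colourings exist for infinitely many $d$. By K\H onig's lemma there is then a $2$--colouring $\kappa$ of $U$ that is bad on every $U_d$.

Apply Result~\ref{nil} to the maps $P_h$, $h\in U_s$, and to the colouring $a\mapsto\kappa(a^{-1})$. We obtain $a$ and $\alpha$ such that $\kappa$ is constant on the elements $a^{-1}P_h(\alpha)^{-1}=a^{-1}P_{h^{-1}}(\alpha)$, $h\in U_s$. For large $d$ these form a set of type \eqref{coset}, a contradiction.

Hence $U_d$ has no bad colouring if $d$ is large. Give $(B,A)\in U_d$ the colour of $x(B,A)$, and choose a monochromatic set \eqref{coset}, with $a=(B_0,A_0)$. Its elements are
$$
\left(B_0+BT_\alpha,\;A_0+T_\alpha^*AT_\alpha-B_0^*KBT_\alpha\right),\qquad(B,A)\in U_s .
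$$
By Lemma~\ref{quadratic} and \eqref{order}, they give $q^{\binom s2+es}$ distinct generators. All of them contain the subspace $\{(u,B_0u,A_0u)\;|\;T_\alpha u=0\}$, which has dimension $d-s$.
\end{proof}

\begin{theorem}\label{none}
For every prime power $q$ and every $s\ge1$ there is an integer $d_0(q,s)$ with the following property. If $e>0$, $d\ge d_0(q,s)$ and $k\ge d-s$, then $\cP_{d,e}$ has no non--trivial regular system w.r.t.\ $(k-1)$--spaces.
\end{theorem}
\begin{proof}
We may assume that $k=d-s$ and $d\ge3s+2$, so that $3(k+1)>2(d+e)$. Let $\cR$ be a non--trivial regular system of strength $k$. By Theorem~\ref{main}, $q$ is odd and $\cR$ is a hemisystem. Colour the generators according to whether or not they belong to $\cR$. Then every $(d-s-1)$--space lies on exactly $N_s/2$ generators of each colour. Since $q\ge3$ and $q^e\ge3$,
$$
\frac{N_s}{q^{\binom s2+es}}=\prod_{l=0}^{s-1}\left(1+q^{-e-l}\right)<\exp\left(\frac{q^{-e}}{1-q^{-1}}\right)\le\exp\left(\frac12\right)<2 .
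$$
For large $d$ this contradicts Proposition~\ref{ramsey}. As there are finitely many types of polar spaces, $d_0(q,s)$ can be chosen independently of the type.
\end{proof}

The case $s=1$ answers in large rank a question from \cite{BL} and one from \cite[Section 4]{CMPS}.

\begin{cor}
Let $d\ge d_0(q,1)$.
\begin{itemize}
\item[1)] If $e>0$, then $\cP_{d,e}$ has no hemisystem w.r.t.\ $(d-2)$--spaces.
\item[2)] The generators of $\cQ^-(2d+1,q)$ cannot be partitioned into the sets of generators of embedded quadrics $\cQ^+(2d-1,q)$.
\end{itemize}
\end{cor}
\begin{proof}
Only 2) needs an argument. Given such a partition, choose one family of generators from each of its quadrics, as in \cite{CMPS}. A quadric of the partition containing a $(d-2)$--space $\sigma$ has two generators through $\sigma$, one in each family. So exactly half of the generators through $\sigma$ are chosen, contrary to 1).
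\end{proof}

The proof of Theorem~\ref{none} gives no useful estimate for $d_0(q,s)$.

\begin{prob}
Determine whether $d_0(q,s)$ can be chosen independently of $q$.
\end{prob}

\section{Regular systems arising from a probabilistic construction}\label{sec_exist}

In this section we apply a theorem of Kuperberg, Lovett and Peled, as was done for other subspace designs in \cite{FLV,Weiss}. Those papers verify its hypotheses by local decoding. We use the polynomials $p_r$ instead, which allows the blocks to be generators and also shows that no divisibility condition on $m$ arises.

\begin{result}[{\cite[Theorem 2.4]{KLP}}]\label{klp}
There is an absolute constant $C$ for which the following holds. Let $X$ be a finite set, and let $V\subseteq\Q^X$ be a subspace that contains the constants and is invariant under a transitive permutation group of $X$. Let $c_2,c_3$ be positive integers such that $V$ is spanned by integer vectors of $\ell_\infty$--norm at most $c_2$, and $V^\perp$ by integer vectors of $\ell_1$--norm at most $c_3$. Let $n$ be an integer such that some $\gamma\in\Z^X$ satisfies
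\begin{equation}\label{average}
\sum_{x\in X}\gamma(x)f(x)=\frac{n}{|X|}\sum_{x\in X}f(x)\qquad\text{for all }f\in V.
\end{equation}
If $\min\{n,|X|-n\}\ge C\,c_2c_3^2(\dim V)^6\big(\log(2c_3\dim V)\big)^6$, then \eqref{average} holds with $\gamma$ the characteristic vector of a subset of $X$.
\end{result}

\begin{lemma}\label{signed}
For $1\le k\le d-1$ there is $\gamma\in\Z^\cM$ with $C_k\gamma=\j$.
\end{lemma}
\begin{proof}
Write $p_{d-k}(z)=1+\sum_{j=1}^{d-k}a_jz^j$, where $a_j\in\Z$. Put $F(i)=0$ for $i>k$. For $i=k,k-1,\dots,0$ in turn, put $F(i)=1-\sum_{j=1}^{d-k}a_jF(i+j)$. Then $F$ is integer--valued and $L_F(z^ip_{d-k}(z))=1$ for $0\le i\le k$. By \eqref{functional}, we may take $\gamma=F_x$ for any $x\in\cM$.
\end{proof}

\begin{lemma}\label{trades}
For $1\le k\le d-1$, the space $W_k$ is spanned by integer vectors of $\ell_1$--norm at most $q^{(k+1)(k+6)/2}$.
\end{lemma}
\begin{proof}
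For a subspace $\tau$ of $\cP_{d,e}$ with $\dim\tau=d-k-1$ and a generator $x\supseteq\tau$, define
$$
t_{\tau,x}(y)=\begin{cases}q^{e(k+1)}\left(-q^{-e}\right)^{\partial(x,y)}&\text{if }y\supseteq\tau,\\0&\text{otherwise.}\end{cases}
$$
Since $\partial(x,y)\le k+1$ when $y\supseteq\tau$, this is an integer vector. Its $\ell_1$--norm is
$$
q^{e(k+1)}p_{k+1}(q^{-e})=q^{e(k+1)}\prod_{l=0}^k(1+q^l)\le q^{2(k+1)+(k+1)(k+2)/2}=q^{(k+1)(k+6)/2}.
$$

We first check that $t_{\tau,x}\in W_k$. Let $\sigma$ be a $(k-1)$--space. If no generator contains both $\sigma$ and $\tau$, then $t_{\tau,x}$ vanishes on all generators through $\sigma$. Otherwise $\sigma+\tau$ is a subspace of $\cP_{d,e}$ of dimension $d-r$, with $r\ge1$. By \eqref{gatesum}, the sum of $t_{\tau,x}$ over the generators through $\sigma$ is then a multiple of $p_r(-q^{-e})=0$.

Let $W$ be the set of vectors of $W_k$ orthogonal to all the $t_{\tau,x}$. It is a $G$--invariant subspace. Let $F$ be given by Lemma~\ref{radial}, and fix $x\in\cM$. For $0\le i\le d-k-1$, choose $\tau$ of dimension $d-k-1$ with $\dim\tau-\dim(\tau\cap x)=i$. As $F_x\in W$ is orthogonal to $t_{\tau,x_\tau}$, Lemma~\ref{gate} yields
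$$
0=\sum_{y\supseteq\tau}\left(-q^{-e}\right)^{\partial(x_\tau,y)}F\big(i+\partial(x_\tau,y)\big)=L_F\left(z^i\rho(z)\right),
$$
where $\rho(z)=p_{k+1}(-q^{-e}z)=\prod_{l=0}^k(1-q^lz)$. Together with Lemma~\ref{radial}, this shows that $L_F$ vanishes on the $d+1$ polynomials
$$
z^ip_{d-k}(z)\quad(0\le i\le k),\qquad z^i\rho(z)\quad(0\le i\le d-k-1).
$$
The roots of $p_{d-k}$ are negative and those of $\rho$ are positive, so these two polynomials are coprime. Their degrees are $d-k$ and $k+1$. Hence the $d+1$ polynomials displayed are independent, and they span the polynomials of degree at most $d$. Therefore $F=0$ and $W=0$.
\end{proof}

\begin{theorem}\label{exist}
There is an absolute constant $c_0$ such that, if $q^d\ge c_0$ and $1\le k\le d/30$, then $\cP_{d,e}$ has an $m$--regular system w.r.t.\ $(k-1)$--spaces for every integer $m$ with
$$
q^{12kd}\le m\le N_{d-k}-q^{12kd}.
$$
\end{theorem}
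\begin{proof}
Apply Result~\ref{klp} with $X=\cM$, with $V$ the rational row space of $C_k$, and with $n=mN_d/N_{d-k}$. Condition \eqref{average} then reads $C_k\gamma=m\j$, and it has an integer solution by Lemma~\ref{signed}. The space $V$ contains $\j$ and is $G$--invariant. We may take $c_2=1$ and, by Lemma~\ref{trades}, $c_3=q^{(k+1)(k+6)/2}$.

The ambient vector space has dimension at most $2d+2$, so $C_k$ has at most $q^{2k(d+1)}$ rows and $\dim V\le q^{2k(d+1)}$. Moreover $N_d/N_{d-k}\ge q^{k(d-k)}$. Put $Y=q^{kd/10}$. Since $2k^2+19k+6\le27k^2\le 9kd/10$, we get
$$
\frac{\min\{n,|\cM|-n\}}{c_2c_3^2(\dim V)^6}\ge\frac{q^{12kd+k(d-k)}}{q^{(k+1)(k+6)+12k(d+1)}}=q^{kd-(2k^2+19k+6)}\ge Y .
$$
Also $2c_3\dim V\le q^{2kd+10k^2}\le Y^{30}$. So the last hypothesis of Result~\ref{klp} holds as soon as $Y\ge C(30\log Y)^6$. This is the case when $q^d$ exceeds an absolute constant.
\end{proof}

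For $1\le k\le d/30$ we have $d-k\ge29d/30$ and $d-k-1\ge28d/30$, whence
$$
N_{d-k}\ge q^{(d-k)(d-k-1)/2}\ge q^{12kd+d^2/20}.
$$
Thus Theorem~\ref{exist} misses at most a proportion $2q^{-d^2/20}$ of the values of $m$. It covers $m=N_{d-k}/2$ whenever this is an integer. Combining it with Theorem~\ref{main}, we obtain the following.

\begin{cor}
Let $d\ge30$ and $q^d\ge c_0$.
\begin{itemize}
\item[1)] If $q$ is odd, then $\cP_{d,e}$ has a hemisystem of strength $\lfloor d/30\rfloor$.
\item[2)] The largest strength $k$ of a non--trivial regular system of $\cP_{d,e}$ that is not a hemisystem satisfies
$$
\left\lfloor\frac d{30}\right\rfloor\le k\le\frac23(d+e)-1 .
$$
If $q$ is even and $e>0$, this is the largest strength of any non--trivial regular system.
\end{itemize}
\end{cor}

\begin{prob}
For fixed $q$ and $e$, determine the asymptotic behaviour of this largest strength as $d$ tends to infinity.
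\end{prob}

\end{document}
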